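\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathcal P}
\newcommand{\mk}{\mathsf m}
\newcommand{\dg}{\mathsf d}
\newcommand{\vis}{\mathsf w}
\newcommand{\pty}{\mathsf p}
\newcommand{\pb}[2]{\begin{quote}{\normalfont\textbf{Instance:}} #1.\\{\normalfont\textbf{Question:}} #2?\end{quote}}

\title{A Many-One Rice Theorem for Cellular Automata over Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The limit set of a cellular automaton consists of the configurations that have an infinite past. Guillon and Richard proved that, on the line and with a fixed alphabet, surjectivity is essentially the only nontrivial property of this set that can be decided.
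We extend their theorem to every infinite finitely generated group, and we strengthen undecidability to many-one hardness: the halting problem or its complement many-one reduces to every property that is nontrivial on nonsurjective automata. This lower bound is optimal. We also prove that surjectivity itself is undecidable on every nonamenable group that is not virtually free. Over such a group, the Rice theorem has no exception.
\end{abstract}

\section*{Introduction}

Rice's Theorem~\cite{rice-org} says that no algorithm can answer a nontrivial question about the function computed by a program. Its usual proof gives more: the halting problem, or its complement, reduces to the question by a many-one reduction.

For cellular automata, a natural substitute for the computed function is the limit set. Kari showed that nilpotency is undecidable~\cite{nilpind}, and then that so is every nontrivial property of limit sets, when the alphabet is part of the input~\cite{rice}. Once the alphabet is fixed, surjectivity becomes such a property, and it is decidable on the line~\cite{injdec}. Guillon and Richard proved that there is no other exception~\cite{GR}. Related theorems are known for the dynamics on the limit set~\cite{limind}, for $\mu$-limit sets~\cite{mu,bdpst} and for generic limit sets~\cite{generic}. For the limit set itself, we know of no improvement on~\cite{GR}.

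That theorem leaves two questions. The first concerns the space. Its authors expect their construction to work in higher dimension, but cellular automata make sense over any group, where neither their encoding of words nor their firing squad is available. The second concerns the reduction, which asks two questions. It builds two automata whose limit sets coincide on negative instances. This common limit set depends on the instance, so one cannot tell whether it has the property.

In this paper, we settle both questions. Take any infinite finitely generated group, any alphabet, and two nonsurjective automata with a common quiescent state. We construct a single subshift $Y$ with the following feature: from a Turing machine, one can compute an automaton whose limit set is that of either given automaton if the machine halts, and is exactly $Y$ otherwise (Theorem~\ref{t:pair}). Hence every property that is nontrivial on nonsurjective automata is many-one hard for the halting problem or for its complement (Theorem~\ref{t:rice}). The group may be a torsion group, and its word problem may be undecidable.

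We then turn to the exception. Surjectivity is decidable on virtually free groups~\cite{MS} and undecidable on $\Z^2$~\cite{revsurj}. On other groups, Theyssier proved undecidability for the full first-order theory of orbits~\cite{theyssier}, and Barbieri and Bitar proved it for injectivity under a space-filling hypothesis, when the domino problem is undecidable~\cite{BB}. We show that surjectivity is undecidable, with any fixed alphabet, on every nonamenable group that is not virtually free (Theorem~\ref{t:surj}). This determines all the decidable properties of limit sets over nonamenable groups. For amenable groups in general, we do not settle the status of surjectivity.

Several ideas are borrowed. Flooding the limit set with a firing squad is due to Kari~\cite{rice} (see also~\cite{clandestine}). Making room with a forbidden pattern, and erasing with a quiescent state, come from~\cite{GR}. Running a system along the orbits of a translation-like action is due to Jeandel~\cite{jeandel}, and nested computation zones go back to Robinson~\cite{robinson}. To these we add an encoding that works on every group, a firing squad whose firing time can be read in the remote past of one cell, and a way to make an automaton depend on a Turing machine without changing its limit set.

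Sections~\ref{sec:defs} and~\ref{sec:prel} contain the definitions and the results that we quote. The construction occupies Sections~\ref{sec:code}, \ref{sec:control} and~\ref{sec:simul}. The Rice theorem is proved in Section~\ref{sec:Rice}, surjectivity is treated in Section~\ref{sec:surj}, and Section~\ref{sec:conc} lists what remains open.

\section{Definitions}
\label{sec:defs}

Throughout, $\Gamma$ is an infinite group with a finite symmetric generating set $S\not\ni1_\Gamma$, and $d$ is the left-invariant word metric. We write $B_n$ for the ball of radius $n$ around $1_\Gamma$, and $B(g,n)=gB_n$. Note that $|B_{m+n}|\le|B_m||B_n|$. A set is \emph{$\ell$-separated} if its points are at mutual distance greater than $\ell$. It is an \emph{$\ell$-net} if, moreover, it meets every ball of radius $\ell$. Any maximal $\ell$-separated set is an $\ell$-net, and any two points of an $\ell$-net are joined within the net by steps of length at most $2\ell+1$.

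We fix a finite alphabet $A$ containing two distinct letters $0$ and $1$. A \emph{configuration} is an element of $A^\Gamma$. A \emph{pattern} $u\in A^K$, with $K\subset\Gamma$ finite, \emph{occurs at $g$} in $x$ if $x_{gk}=u_k$ for all $k\in K$. A \emph{subshift} is the set of configurations avoiding some family of patterns.

\begin{definition}
A map $F:A^\Gamma\to C^\Gamma$ is \emph{local}, of \emph{radius} $r$, if $F(x)_g=f\big((x_{gk})_{k\in B_r}\big)$ for some local rule $f$. It is a \emph{cellular automaton} if $C=A$. Its \emph{limit set} is then
\[\Omega_F=\bigcap_{t\ge0}F^t(A^\Gamma).\]
\end{definition}

A \emph{backward orbit} is a sequence $(x^t)_{t\le0}$ such that $F(x^{t-1})=x^t$. By compactness, $\Omega_F$ is the set of endpoints $x^0$ of backward orbits. It equals $A^\Gamma$ exactly when $F$ is surjective; otherwise some pattern occurs in no image of $F$. A letter $q$ is \emph{quiescent} if $F$ fixes the constant configuration $q^\Gamma$. Some power of $F$ has a quiescent letter, and all positive powers have the same limit set.

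As an input to an algorithm, a local map is given by a finite list of words over $S$ and a table giving $F(x)_g$ from the letters $x_{gw}$, for $w$ in the list. Two words may represent the same element. Compositions can thus be computed without solving the word problem.

Turing machines are numbered by integers $e\ge1$, and we say that \emph{$e$ halts} if machine $e$ halts on the empty input. A problem is \emph{$\Sigma_1$-hard} if the halting problem many-one reduces to it, and \emph{$\Pi_1$-hard} if its complement is $\Sigma_1$-hard.

A \emph{tile set} is a finite set of squares with colored sides. In a \emph{tiling} of $\Z^2$, adjacent sides have the same color. A tile set is \emph{deterministic} if a tile is determined by its west and south colors.

\section{Preliminary results}
\label{sec:prel}

The first result provides paths on which to run a one-dimensional automaton. It refines a theorem of Seward~\cite{seward}.

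\begin{prop}[\cite{carrasco}]\label{p:paths}
Every infinite, connected, locally finite graph admits a permutation of its vertices that has only infinite orbits and moves each vertex to distance at most $3$.
\end{prop}

The second one is a deterministic form of Mozes' theorem. A \emph{$2\times2$ substitution} $s$ replaces each letter of a finite alphabet $C$ by a $2\times2$ block of letters, and so acts on $C^{\Z^2}$. Let $\mathrm{Lim}(s)$ be the set of colorings that, for every $n$, are a translate of an element of $s^n(C^{\Z^2})$.

\begin{thm}[Le Gloannec and Ollinger~\cite{LGO}]\label{t:lgo}
For every $2\times2$ substitution $s$ over $C$, there are a deterministic tile set $\tau$ and a map $\pi:\tau\to C$ that sends the set of $\tau$-tilings onto $\mathrm{Lim}(s)$.
\end{thm}

Their tile set is even deterministic in all four diagonal directions. We use the theorem through the following consequence. A coloring $z$ of $\Z^2$ is \emph{automatic} if there are only finitely many maps of the form $(p,q)\mapsto z(2^np+a,2^nq+b)$, with $0\le a,b<2^n$. By the B\"uchi--Bruy\`ere theorem~\cite{BHMV}, applied in each quadrant, this holds whenever $z$ is first-order definable from addition, order and binary digits. An \emph{$n$-block} of $z$ is its pattern on a square $2^n(p,q)+[0,2^n)^2$.

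\begin{cor}\label{c:auto}
For every automatic coloring $z$, there are a deterministic tile set $\tau$ and a map $\pi$ such that:
\begin{enumerate}
\item $z$ is the image by $\pi$ of a $\tau$-tiling;
\item for every $n$, the image of any sufficiently large correctly tiled square contains an $n$-block of $z$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $\hat z(p,q)$ be the tuple of the values at $(p,q)$ of the finitely many maps above; one of its coordinates is $z(p,q)$. For $a,b\in\{0,1\}$, the tuple $\hat z(2p+a,2q+b)$ is a function of $\hat z(p,q)$. So $\hat z$ is a fixed point of a substitution $s$ on the set of its values, and $\hat z\in\mathrm{Lim}(s)$. Every element of $\mathrm{Lim}(s)$ contains $n$-blocks of $\hat z$. We conclude by Theorem~\ref{t:lgo} and compactness.
\end{proof}

The last two results are only needed for surjectivity.

\begin{thm}[Gurevich and Koryakov~\cite{GK}]\label{t:periodic}
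Deciding whether a tile set admits a doubly periodic tiling is $\Sigma_1$-hard.
\end{thm}

\begin{prop}[\cite{KL,RS}]\label{p:minor}
If $\Gamma$ is not virtually free, its Cayley graph contains a subdivision of every finite planar graph of maximal degree $3$.
\end{prop}

Indeed, this Cayley graph has unbounded tree-width~\cite{KL}, so every finite planar graph is a minor of it~\cite{RS}, and a minor of maximal degree $3$ occurs as a subdivision.

\section{Sparse encoding}
\label{sec:code}

A configuration that avoids some pattern can be compressed, which makes room for sparse annotations. Given a finite set $\Lambda$ of \emph{labels}, put $\hat A=A\times(\Lambda\cup\{\bot\})$. In a configuration $(x,\lambda)\in\hat A^\Gamma$, we call $x$ the \emph{data}, and an element $v$ with $\lambda_v\ne\bot$ a \emph{node}. We write $(x,\bot)$ when there is no node.

\begin{lem}\label{l:code}
Let $u\in A^{B_\rho}$, let $\Sigma$ be the subshift avoiding $u$, and let $c>0$. There are arbitrarily large $\ell$ for which the following holds whenever $|\Lambda|\le|B_\ell|^c$. Let $X\subset\hat A^\Gamma$ be the set of configurations whose data is in $\Sigma$ and whose nodes are $\ell$-separated. Then there are local maps $\Phi:X\to A^\Gamma$ and $\Psi:A^\Gamma\to\hat A^\Gamma$ such that $\Psi\Phi$ is the identity of $X$, and $\Phi(x,\bot)=x$. Moreover, $\Phi(x,\lambda)$ contains a copy of $u$ inside $B(v,\ell)$ for every node $v$.
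\end{lem}
\begin{proof}
Put $\alpha=1/(|B_\rho||B_{2\rho}|)$. For $n\ge\rho$, a maximal $2\rho$-separated subset of $B_{n-\rho}$ yields at least $\alpha|B_n|$ disjoint translates of $B_\rho$ in $B_n$. Hence, for some $\beta>0$ independent of $n$, at most $|A|^{(1-\beta)|B_n|}$ patterns on $B_n$ avoid $u$. Fix an integer $k\ge2/\beta$. Let $n$ be large, $L=3kn$ and $\ell=4L$. Placing balls along a geodesic shows that $|B_L|\ge k|B_n|$. On the other hand, $|B_\ell|\le|B_n|^{12k}$.

Let $N=\lfloor\alpha|B_n|/2\rfloor$, and choose $2N$ disjoint translates of $B_\rho$ in $B_n$. Build a random pattern $y\in A^{B_L}$ by writing $u$ on the first $N$ translates, and independent uniform letters everywhere else. Its restriction to $B_n$ is the \emph{marker}. Call $y$ \emph{ambiguous at $h\ne1_\Gamma$} if each of the $N$ copies of $u$, once translated by $h$, meets $B_L$, and if $y_{hg}=y_g$ whenever $g\in B_n$ and $hg\in B_L$. This requires $h\in B_{L+n}$.
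\begin{itemize}
\item If $h\notin B_{2n}$, then $hB_n$ is disjoint from $B_n$. Each translated copy of $u$ prescribes at least one random letter, so ambiguity has probability at most $2^{-N}$.
\item If $h\in B_{2n}$, then $hB_n\subset B_L$. Consider the pairs $\{g,hg\}$, where $g$ is the center of one of the last $N$ translates. Each pair meets at most two others, so at least $N/3$ of them are disjoint. The corresponding equalities $y_{hg}=y_g$ are independent, so ambiguity has probability at most $2^{-N/3}$.
\end{itemize}
Since $|B_{L+n}|$ is polynomially bounded in $N$, the pattern $y$ is nowhere ambiguous with probability at least $1/2$. So for some value $m$ of the marker, the set $E$ of nowhere ambiguous patterns extending $m$ satisfies, for large $n$,
\[|E|\ge\tfrac12|A|^{|B_L|-|B_n|}\ge\tfrac12|A|^{|B_n|}\,|A|^{(1-\beta)|B_L|}\ge|B_\ell|^c\,|A|^{(1-\beta)|B_L|}.\]
We can therefore choose an injection $\xi$ into $E$ from the pairs made of a pattern on $B_L$ avoiding $u$ and of a label.

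The map $\Phi$ replaces the data on each block $B(v,L)$, for $v$ a node, by the image under $\xi$ of this data and of $\lambda_v$. Suppose that $m$ occurs at $h$ in $\Phi(x,\lambda)$. As $x$ avoids $u$, each of the $N$ copies of $u$ in this occurrence meets a block. Blocks are at distance more than $2n$ from each other, so they all meet the same block $B(v,L)$. Unambiguity gives $h=v$. Thus the nodes are exactly the occurrences of $m$, and $\Psi$ recovers $(x,\lambda)$ by inverting $\xi$ around them. Outside $\Phi(X)$, its local rule is completed arbitrarily.
\end{proof}

\section{Control automaton}
\label{sec:control}

We now describe a one-dimensional automaton with a partial local rule, which will run on the labels. It depends neither on the group nor on the machine $e$. Its \emph{clock} is a firing squad, and its \emph{boards} host computations.

A \emph{cell} is a pair $(i,t)$ of a position and a time. We identify it with the point $(t-i,i)$ of the plane. Its west neighbor is then $(i,t-1)$, and its south neighbor is $(i-1,t-1)$. Rectangles and squares refer to this plane.

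\subsection*{Clock}

Each cell holds a value $\varphi\in\{0,1,2\}$ and four bits $\mk,\dg,\vis,\pty$. It \emph{flashes} if $\varphi\ne0$, and \emph{fires} if $\varphi=2$. Between two flashes, the \emph{marks} $\mk$ stay still, the \emph{diagonals} $\dg$ move at unit speed, and $\vis$ records that a diagonal has passed. At each flash the marks become twice as dense. The \emph{clock rules} at $(i,t)$ are the following.
\begin{itemize}
\item[(C1)] $\varphi(i,t)=\varphi(i-1,t)$, and $(i,t)$ fires if and only if both $(i,t)$ and $(i,t-1)$ flash.
\item[(C2)] If $\varphi(i,t)=0$, then $\mk(i,t)=\mk(i,t-1)$, $\dg(i,t)=\dg(i-1,t-1)$, $\mk(i,t)\dg(i,t)=0$ and $\vis(i,t)=\max(\vis(i,t-1),\dg(i,t))$.
\item[(C3)] If $\varphi(i,t)\ne0$, then $\mk(i,t)=\dg(i,t)=\vis(i,t)$, $\vis(i,t-1)=1$ and $\mk(i,t-1)=\dg(i-1,t-1)$.
\item[(C4)] If $\varphi(i,t)=1$, then $\pty(i,t)\equiv\pty(i-1,t)+\mk(i,t)\pmod2$ and $\mk(i,t-1)=\mk(i,t)\pty(i,t)$.
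\end{itemize}
They are satisfied by the following \emph{reference clock}. For $t\ge0$, put $\varphi=2$ and set all bits to $1$. For $t<0$, let $h$ be the largest power of two not exceeding $-t$, and let $a=t+2h-1\in[0,h)$. Writing $[\cdot]$ for truth values, put
\[\varphi=[a=0],\quad\mk=[i\bmod h=0],\quad\dg=[i\bmod h=a],\quad\vis=[i\bmod h\le a],\quad\pty=[i\bmod2h<h].\]

\subsection*{Boards}

Each cell contains at most one horizontal line, of type \emph{bottom}, \emph{inner} or \emph{top}, and at most one vertical line, of type \emph{left}, \emph{inner} or \emph{right}. A horizontal line starts in a cell if it meets a left line there, ends there if it meets a right line, and goes straight through otherwise. Likewise, a vertical line starts on a bottom line, ends on a top line, and goes through otherwise. The \emph{board rules} at a cell say that its lines match those of its west and south neighbors along their common sides.

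Let $I_k$ be the set of the $2^k$ integers in $[0,4^k)$ whose base-$4$ digits are all $0$ or $1$. For $k\ge1$, a \emph{board of level $k$} is the grid that has vertical lines at abscissas $I_k$ and horizontal lines at heights $I_k$, all spanning $[0,\max I_k]$. The four extreme lines have the types given by their names, and the others are inner. The \emph{reference boards} are obtained by placing, for each $k\ge 1$, a board of level $k$ at every point of $(2\cdot4^k,2\cdot4^k)+4^{k+1}\Z^2$. In a cell of such a board, both coordinates have $2$ as their digit of weight $4^k$, and one of them has only $0$ and $1$ as lower digits. Hence distinct boards share no cell, and the board rules hold everywhere.

The lines carry a computation. Fix a one-dimensional cellular automaton with local rule $\mu$ of radius $1$ and a quiescent blank letter. Let $\omega_n$ be the $n$th image of the configuration that is blank except for a \emph{seed} at position $0$. By simulating a machine that enumerates the halting problem, we choose $\mu$ so that:
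\begin{itemize}
\item $\omega_n(j)$ is an \emph{origin} letter if and only if $j=0$;
\item for $e\ge1$, the letter $\omega_n(e)$ is \emph{flagged} for all large $n$ if $e$ halts, and never otherwise.
\end{itemize}
A horizontal line carries one letter. It starts with the seed if it is a bottom line, and with a blank otherwise. An inner vertical line carries two letters, initially blank. When it carries $(c',c'')$ and meets a horizontal line of any type carrying $c$, the horizontal line takes the letter $\mu(c,c',c'')$, and the vertical line takes $(c,c')$. Letters change nowhere else. In a grid, number the horizontal lines from $j=0$ at the bottom. An immediate induction shows that
\begin{equation}\label{e:comp}
\text{after $n$ inner vertical lines, line $j$ carries }\omega_n(n-j).
\end{equation}

\subsection*{The local rule}

The superposition of the reference clock and the reference boards is definable from addition, order and binary digits. Let $\tau$ be the tile set given by Corollary~\ref{c:auto} for this coloring. A \emph{state} consists of a tile of $\tau$, which determines clock values and lines, together with the letters carried by these lines. Let $Q$ be the set of states.

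The partial rule $\delta:Q^3\to Q$ receives the states of the cells $(i-2,t-1)$, $(i-1,t-1)$ and $(i,t-1)$. By determinism, at most one tile fits at $(i,t)$, and at most one at $(i-1,t)$. The rule is defined if both exist and the clock and board rules hold at $(i,t)$. It then returns the tile of $(i,t)$, with letters updated as above.

A \emph{diagram} is an assignment of states to some cells, in which the state of each cell is the image by $\delta$ of the states of its three antecedents. In particular, these antecedents belong to the diagram, and so does the whole south-west quadrant of the cell. Since every $(2k+2)$-block of the reference coloring contains a board of level $k$, Corollary~\ref{c:auto} gives the following.

\begin{lem}\label{l:ref}
There is a diagram, defined on all cells with $t\le0$, in which $\varphi$ depends only on $t$ and the firing cells are those of time $0$. For every $k$, every sufficiently large square of any diagram contains a board of level $k$.
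\end{lem}

We shall have to work with diagrams that fill only a cone. Corollary~\ref{c:auto} says little about them, and the next lemmas rely on the explicit rules alone. The first one reads the firing time in the remote past.

\begin{lem}\label{l:clock}
Consider a diagram that contains all cells with $t\le0$ and $|i|\le5(1-t)$, and in which no cell $(0,t)$ with $t<0$ fires. Put $t_k=1-2^k$. Then $(0,0)$ fires if and only if there is $T\le0$ such that, before time $T$, position $0$ flashes exactly at the times $t_k<T$.
\end{lem}
\begin{proof}
The clock rules hold for $t\le0$ and $|i|\le4(1-t)$. In this region, flashing depends only on the time. We first prove the following claim.
\begin{quote}
$(*)$ Let $t$ and $t+h$ be consecutive flash times, and let the rules hold at these times and in between, for $|i|\le W$, where $W\ge h$. Then, at each time in $[t,t+h)$, the marks in $(-W,W]$ form one residue class modulo $h$.
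\end{quote}
Marks do not move during $[t,t+h)$. Two marks at distance less than $h$ are impossible, as the diagonal leaving the first one would meet the second one before the flash. Moreover, $\vis(j,t+h-1)=1$, so a diagonal has visited position $j$, and it came from a mark in $(j-h,j]$. So any $h$ consecutive positions contain exactly one mark, which proves $(*)$.

Assume now that $t_{k+1}$ and $t_k$ are consecutive flash times, and put $h=2^k$. The rules hold for $|i|\le4h$ up to time $t_k$.

\emph{The previous flash is at $t_{k+2}$.} By $(*)$ and (C4), the marks at time $t_{k+1}-1$ have spacing $2h$. By (C3), a diagonal is about to reach each of them. Traced backwards, it would meet the neighboring mark at time $t_{k+1}-2h$, which (C2) forbids unless there is a flash in $[t_{k+1}-2h,t_{k+1})$. So a previous flash exists, at most $2h$ steps earlier. By $(*)$, it is exactly $2h$ steps earlier.

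\emph{If $k\ge1$, the next flash is at $t_{k-1}$.} The rules hold for $|i|\le2h$ up to time $t_{k-1}=t_k+h/2$. By $(*)$ and (C4), every second mark of time $t_k$ belongs to a progression of difference $h$. So two marks of time $t_k$ in $[-h,h]$ are at distance at most $h/2$. The diagonal leaving the first one forces a next flash after $h'\le h/2$ steps. By $(*)$, the marks of time $t_k$ have spacing $h'$, so $h'=h/2$.

By (C1), the cell $(0,0)$ fires if and only if $t_1=-1$ and $t_0=0$ are flash times. Both implications follow by induction.
\end{proof}

The second lemma shows that two sides are enough to certify a grid.

\begin{lem}\label{l:grid}
Consider a rectangle in a diagram. Suppose that its lower side is a whole bottom line, and that its right side is a whole right line. Then the horizontal lines that end on the right side all start on the left side. In between, the vertical lines that they meet are exactly those starting on the lower side; these are inner, and each of them meets all of these horizontal lines. In particular, \eqref{e:comp} holds for these lines.
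\end{lem}
\begin{proof}
Between two consecutive columns of the rectangle, read the types of the horizontal lines from bottom to top, as a word over $\{b,i,t\}$. Call a word \emph{nested} if it is of the form $bvt$, where $v$ is a concatenation of letters $i$ and of nested words. Its \emph{outer} letters are the first one, the last one, and the letters $i$ of this concatenation.

We sweep from east to west, and show that the word stays nested, with the lines ending on the right side as its outer letters. Next to the right side, the word is of the form $bi^jt$. Suppose that the claim holds just east of some column. The lowest and highest cells of this column contain a bottom and a top line. So each vertical line of the column starts and ends in the rectangle, and meets horizontal lines that spell some $bi^jt$.

When we move west, a right line inserts this factor and meets no line already present. A left line deletes the factor, and an inner line keeps it. In these two cases, nestedness implies that the factor contains an outer letter only if it is the whole word, that is, only if the vertical line starts on the lower side. Such a line is inner, except in the leftmost column, where it is a left line. The claim and the lemma follow.
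\end{proof}

Cells on bottom lines and on right lines are called \emph{wire cells}. A cell where a bottom line starts is a \emph{source}, and a cell where a right line ends is a \emph{sink}. A wire cell that is not a source has a \emph{parent}: its west neighbor if it contains a bottom line, and its south neighbor otherwise. The parent is a wire cell. Each cell has at most one child, and sinks have none.

Put $T_e=4(e+2)^2$. We say that a cell $(i,t)$ of a diagram \emph{announces $e$} if the following test succeeds. The cells $(j,t)$ with $|j-i|\le T_e$ belong to the diagram, and iterating $\delta$ on them yields states for the cells $(i+a,t+a)$, $0\le a\le T_e$. These $T_e+1$ cells are the final segment of a right line. Among the horizontal lines ending on them, one carries an origin letter, and the $e$th one below it carries a flagged letter. Note that this test only reads states of time $t$.

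\begin{lem}\label{l:announce}
If a cell that descends from a source announces $e$, then $e$ halts. Conversely, if $e$ halts and $k$ is large enough, then every board of level $k$ in a diagram has exactly one wire cell that announces $e$.
\end{lem}
\begin{proof}
Add to the diagram the cells computed by the test. The source and the sink found by the test are opposite corners of a rectangle as in Lemma~\ref{l:grid}. By~\eqref{e:comp}, some $\omega_n(e)$ is flagged, so $e$ halts.

In a board of level $k$, put $n=2^k-2$. The last $e+2$ horizontal lines end with $\omega_n(-1),\omega_n(0),\dots,\omega_n(e)$, from the top down. If $m$ is least with $2^m\ge e+2$, they lie within distance $\max I_m<4^m\le T_e$ of the top. So, for large $k$, the cell located $T_e$ steps below the sink announces $e$. No other cell of this wire can.
\end{proof}

\section{Simulation over the group}
\label{sec:simul}

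Fix $r\ge1$ and a pattern $u\in A^{B_\rho}$ that has no letter $0$ at distance exactly $\rho$ from its center. Let $\Sigma$ be the subshift avoiding $u$. Let $\mathcal G$ be the set of cellular automata of radius $r$ for which $0$ is quiescent and whose image lies in $\Sigma$. It contains the constant automaton $O:x\mapsto0^\Gamma$.

Take $\ell\ge\max(r,3)$ as in Lemma~\ref{l:code} with $c=8$, large enough that $|B_\ell|\ge2|Q|$. Put
\[J=6\ell+3,\qquad R=5J+\ell,\qquad\Lambda=B_J\times Q\times\{0,1\}.\]
Then $|\Lambda|\le|B_\ell|^8$, so the lemma provides $X$, $\Phi$ and $\Psi$. A node $v$ holds a \emph{pointer} $h\in B_J$, a state $q_v$ and a \emph{bit}. Its \emph{predecessor} is $v^-=vh$.

An element $g\in\Gamma$ is \emph{faulty} in a configuration of $\hat A^\Gamma$ if $u$ occurs at $g$ in the data, or if $B(g,\ell)$ contains no node, or if $g$ is a node that violates one of these conditions:
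\begin{itemize}
\item[(N1)] $g$ is the only node of $B(g,\ell)$, and all nodes of $B(g,2\ell+1)$ have the same value $\varphi$;
\item[(N2)] $g^-$ and $g^{--}$ are nodes, and $g$ is the predecessor of exactly one node;
\item[(N3)] $g$ fires, or $\delta(q_{g^{--}},q_{g^-},q_g)$ is defined;
\item[(N4)] if the state of $g$ is a sink, then its bit is $0$.
\end{itemize}
A node $v$ is \emph{sound} if $B(v,R)$ contains no faulty element. It \emph{announces $e$} if one can follow predecessors $T_e$ times from $v$, and also $T_e$ times in the opposite direction with a unique choice at each step, and if the $2T_e+1$ states so found pass the test of Section~\ref{sec:control}. By convention, no node announces $0$.

For $G\in\mathcal G$ and $e\ge0$, we define a cellular automaton $\Delta_{G,e}$ over $\hat A$.
\begin{itemize}
\item \emph{Labels.} The nodes of the image are the sound nodes that do not fire. Such a node $v$ keeps its pointer and takes the state $\delta(q_{v^{--}},q_{v^-},q_v)$. If this state is a wire cell other than a source, it designates $v$ or $v^-$ as its parent. The new bit is then the old bit of the parent, flipped if the parent announces $e$. In all other cases, the new bit is $0$.
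\item \emph{Data.} Call $g$ \emph{held} if $B(g,\ell)$ contains a sound node, \emph{free} if $B(g,\ell+r+1)$ contains no node, and \emph{lost} otherwise. The new data at $g$ is
\[\begin{cases}
0&\text{if $B(g,2\rho+1)$ contains a lost element; otherwise,}\\
x_g&\text{if $g$ is held,}\\
G(x)_g&\text{if $g$ is free.}
\end{cases}\]
\end{itemize}
Intuitively, sound nodes freeze the data until they fire, $G$ acts far from the nodes, and any fault spreads and leaves zeros behind. The machine $e$ only affects the bits. Its role is to follow pointers and iterate $\delta$, so a description of $\Delta_{G,e}$ can be computed from $e$, without solving the word problem. Note that $\Delta_{G,e}(x,\bot)=(G(x),\bot)$.

We first check that the result of one step can be encoded.

\begin{lem}\label{l:image}
The image of $\Delta_{G,e}$ is contained in $X$.
\end{lem}
\begin{proof}
Sound nodes are $\ell$-separated by (N1). Suppose that $u$ occurs at $g$ in the new data. A ball of radius $2\rho+1$ is connected and is not contained in $B(g,\rho)$. If it meets $B(g,\rho)$, it contains an element at distance exactly $\rho$ from $g$, where the new data is not $0$. Hence the first case of the rule applies nowhere in $B(g,\rho)$. A held element is never adjacent to a free one, so this ball is entirely held or entirely free. If it is held, then $u$ occurred at $g$ in the old data, within distance $\ell$ of a sound node, which is impossible. If it is free, then $u$ occurs in $G(x)$, which is impossible too.
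\end{proof}

Since faults spread, a sound node has a faultless past.

\begin{lem}\label{l:cone}
If $v$ is sound at time $t$ in a backward orbit of $\Delta_{G,e}$, then for all $k\ge0$, no element of $B(v,R+5Jk)$ is faulty at time $t-k$.
\end{lem}
\begin{proof}
This holds for $k=0$. Assume it for $k$, and let $g\in B(v,R+5J(k+1))$. Choose $g'\in B(v,R+5Jk)$ within distance $5J$ of $g$. At time $t-k$, the element $g'$ is not faulty, so there is a node $w\in B(g',\ell)$. This node was sound one step earlier, and $d(w,g)\le R$. So $g$ was not faulty at that time.
\end{proof}

Consider a backward orbit with a node at time $0$. Nodes are never created, pointers never change, and every element is faultless at all sufficiently early times. Hence the elements that are nodes at some time form an $\ell$-net, on which $v\mapsto v^-$ is a bijection. For $v$ in this net, define $(v_i)_{i\in\Z}$ by $v_0=v$ and $v_{i-1}=v_i^-$; this sequence may be periodic. The \emph{diagram of $v$} gives to the cell $(i,t)$ the state of $v_i$ at time $t$, whenever $v_i$ is a node at that time. It is a diagram in the sense of Section~\ref{sec:control}, and the two notions of announcement agree on it. By Lemma~\ref{l:cone} and (N2), if $v$ is sound at time $t$, then
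\begin{equation}\label{e:cone}
v_i\text{ is a faultless node at time }t-k\text{ whenever }|i|\le5(k+1).
\end{equation}

The net may split into many paths, which share nothing but their flashes. This is enough to prevent one of them from firing before the others.

\begin{lem}\label{l:sync}
In a backward orbit with a node at time $0$, no sound node fires at a negative time.
\end{lem}
\begin{proof}
Let $v$ be a node at time $0$, and suppose that $w$ is sound and fires at time $t<0$. Both are sound at time $t$, and neither has fired before. Join them in the net by finitely many steps of length at most $2\ell+1$. At all sufficiently early times, this chain consists of faultless nodes, so $v$ and $w$ flash together by (N1). By~\eqref{e:cone}, Lemma~\ref{l:clock} applies to both diagrams, with time shifted by $t$. It shows that $v$ fires at time $t$, so $v$ cannot be a node at time $0$.
\end{proof}

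As a consequence, $G$ has no influence as long as some node is left.

\begin{lem}\label{l:noG}
A backward orbit of $\Delta_{G,e}$ with a node at time $0$ is a backward orbit of $\Delta_{G',e}$ for every $G'\in\mathcal G$.
\end{lem}
\begin{proof}
As $0$ is quiescent, it suffices to show that if $g$ is free at time $t<0$, the data at time $t$ vanishes on $B(g,r)$. Suppose that it is nonzero at $g_1\in B(g,r)$. Then $g_1$ was held or free at time $t-1$. If it was held, a sound node lay within distance $\ell$ of it. By Lemma~\ref{l:sync}, this node is still present at time $t$, and $g$ is not free. So $g_1$ was free at time $t-1$, and the data at that time did not vanish on $B(g_1,r)$.

Repeating the argument, we obtain elements $g_k\in B(g,rk)$ that are free, hence faulty, at time $t-k$. Since $r<5J$, this contradicts Lemma~\ref{l:cone}.
\end{proof}

We now remove the dependence on $e$. A machine that does not halt may still be announced, by a computation that has no beginning. But the wire concerned then comes from the infinite past, and its bit can be chosen freely.

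\begin{lem}\label{l:noe}
If $e$ does not halt, then $\Omega_{\Delta_{G,e}}$ and $\Omega_{\Delta_{G,0}}$ contain the same configurations with at least one node.
\end{lem}
\begin{proof}
Take a backward orbit of either automaton, with a node at time $0$. Consider the pairs $c=(v,t)$ such that $v$ is a node at time $t$ whose state is a wire cell. Each pair has at most one child, so its descendants up to time $0$ form a finite chain $c=c_0,c_1,\dots,c_n$. Let $\varepsilon(c)$ be $1$ if $c$ announces $e$ and $0$ otherwise, and put
\[\eta(c)=\varepsilon(c_0)+\dots+\varepsilon(c_{n-1})\bmod2.\]
These values do not depend on the bits. Add $\eta(c)$ to the bit of every pair $c$.

We have $\eta=0$ at time $0$, so the final configuration is unchanged. We have $\eta=0$ at sinks, so the faulty elements are unchanged, and with them the evolution of nodes, states and data. By Lemma~\ref{l:announce}, $\eta=0$ at sources, so their bits remain $0$. Finally, if $c'$ is the child of $c$, then $\eta(c)+\eta(c')=\varepsilon(c)$ modulo $2$. So the modification exchanges the rule that copies the bit from $c$ to $c'$ with the rule that copies it and adds $\varepsilon(c)$. It thus turns backward orbits of each automaton into backward orbits of the other.
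\end{proof}

When $e$ does not halt, the firing squad can release any data arbitrarily late, and we obtain a single limit set.

\begin{lem}\label{l:nonhalt}
If $e$ does not halt, then $\Omega_{\Delta_{G,e}}=\Omega_{\Delta_{O,0}}$ for every $G\in\mathcal G$.
\end{lem}
\begin{proof}
By Lemmas~\ref{l:noG} and~\ref{l:noe}, the two sets contain the same configurations with nodes. By Lemma~\ref{l:image}, their other configurations are of the form $(x,\bot)$ with $x\in\Sigma$. We show that all of these belong to both sets.

Take an $\ell$-net, and join its points when they are at distance at most $2\ell+1$. Proposition~\ref{p:paths} gives pointers in $B_J$ that split the net into bi-infinite paths. Put the diagram of Lemma~\ref{l:ref} on every path, with all bits equal to $0$, and take $x\in\Sigma$ as the data at all times. No element is ever faulty, and all are held. So this is a backward orbit of $\Delta_{O,0}$. Its endpoint has nodes, hence lies in both limit sets. All these nodes fire, so both automata map it to $(x,\bot)$.
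\end{proof}

When $e$ halts, the nodes disappear and only $G$ remains.

\begin{lem}\label{l:halt}
If $e$ halts, then $\Omega_{\Delta_{G,e}}=\{(x,\bot)\mid x\in\Omega_G\}$.
\end{lem}
\begin{proof}
Suppose that a backward orbit has a node at time $0$. By~\eqref{e:cone}, the diagram of this node contains arbitrarily large squares of faultless cells. By Lemma~\ref{l:ref}, these contain boards of arbitrarily large level. By Lemma~\ref{l:announce}, in such a board the bit is flipped exactly once between the source and the sink. So the sink has bit $1$ and is faulty, a contradiction. Hence backward orbits contain no node at any time, and they are those of $G$.
\end{proof}

\section{Rice Theorem}
\label{sec:Rice}

It remains to come back to the alphabet $A$.

\begin{thm}\label{t:pair}
Let $G_0,G_1$ be nonsurjective cellular automata on $A^\Gamma$ with a common quiescent letter. There is a subshift $Y$ such that, given $e$ and $i\in\{0,1\}$, one can compute a cellular automaton $F_{i,e}$ on $A^\Gamma$ with
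\[\Omega_{F_{i,e}}=\begin{cases}\Omega_{G_i}&\text{if $e$ halts,}\\Y&\text{otherwise.}\end{cases}\]
\end{thm}
\begin{proof}
We may assume that the quiescent letter is $0$. For each $i$, choose a pattern that occurs in no image of $G_i$. For $\rho$ large, place these two patterns disjointly in $B_{\rho-1}$, and fill the rest of $B_\rho$ with the letter $1$. With this pattern $u$ and a common radius $r$, both automata belong to the set $\mathcal G$ of Section~\ref{sec:simul}.

Write $\Delta=\Delta_{G_i,e}$, and put $F_{i,e}=\Phi\Delta\Psi$. By Lemmas~\ref{l:code} and~\ref{l:image}, we have $F_{i,e}^t=\Phi\Delta^t\Psi$ for $t\ge1$, and $\Delta(\hat A^\Gamma)\subset X\subset\Psi(A^\Gamma)$. Therefore
\[\Phi\big(\Delta^{t+1}(\hat A^\Gamma)\big)\subset F_{i,e}^t(A^\Gamma)\subset\Phi\big(\Delta^t(\hat A^\Gamma)\big).\]
As $\Phi$ is injective on $X$, we get $\Omega_{F_{i,e}}=\Phi(\Omega_\Delta)$. Lemmas~\ref{l:nonhalt} and~\ref{l:halt} give the statement, with $Y=\Phi(\Omega_{\Delta_{O,0}})$.
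\end{proof}

We can now prove the main result. A \emph{property} is any set of subshifts of $A^\Gamma$.

\begin{thm}\label{t:rice}
Let $\Gamma$ be an infinite finitely generated group and $A$ an alphabet with at least two letters. Let $\p$ be a property that holds for the limit set of one nonsurjective cellular automaton on $A^\Gamma$ and fails for that of another. Then the problem
\pb{a cellular automaton $F$ on $A^\Gamma$}{does $\Omega_F$ belong to $\p$}
is $\Sigma_1$-hard or $\Pi_1$-hard under many-one reductions.
\end{thm}
\begin{proof}
We choose two automata as in~\cite{GR}. Order $A$ with $0$ least, take $s\in S$, and put $G_0(x)_g=\min(x_g,x_{gs})$. Every letter is quiescent for $G_0$. It is not surjective, since no image has $0$ at $gs$ and $1$ at both $g$ and $gs^2$. By hypothesis, there is a nonsurjective $G_1$ such that exactly one of $\Omega_{G_0}$ and $\Omega_{G_1}$ is in $\p$. After replacing $G_1$ by a power, it has a quiescent letter.

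Let $Y$ be given by Theorem~\ref{t:pair}, and choose $i$ such that exactly one of $\Omega_{G_i}$ and $Y$ is in $\p$. Then $e\mapsto F_{i,e}$ reduces the halting problem to our problem if $\Omega_{G_i}\in\p$, and to its complement otherwise.
\end{proof}

The bound cannot be raised. Suppose that $\Gamma$ is recursively presented. The limit set of $F$ is a singleton if and only if some power of $F$ is constant, and this can be semi-decided by enumerating the relations of $\Gamma$. So this property is $\Sigma_1$-complete, and its negation is $\Pi_1$-complete.

Any two automata can be extended to a common larger alphabet, without changing their limit sets, so as to become nonsurjective. Hence Kari's theorem, where the alphabet is part of the input, also holds over $\Gamma$ with many-one reductions. Finite generation can be weakened as well.

\begin{cor}
Let $\Gamma'$ be a group that is not locally finite, and let $\p$ be a property that is nontrivial on the nonsurjective cellular automata on $A^{\Gamma'}$. There is a finitely generated subgroup $\Gamma$ such that $\p$ is $\Sigma_1$-hard or $\Pi_1$-hard for the automata whose neighborhood lies in $\Gamma$.
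\end{cor}
\begin{proof}
Take $\Gamma$ infinite and containing the neighborhoods of two automata that witness nontriviality. An automaton with neighborhood in $\Gamma$ acts independently on the cosets of $\Gamma$. Its limit set is thus determined by its limit set over $\Gamma$, and Theorem~\ref{t:rice} applies.
\end{proof}

This fails for locally finite groups, where each finitely generated subgroup supports only finitely many automata.

\section{Surjectivity}
\label{sec:surj}

The only nontrivial properties that escape Theorem~\ref{t:rice} are surjectivity and its negation. In this section, $\Gamma$ is nonamenable. A small full shift then maps onto a larger one. This was discovered by Ornstein and Weiss for free groups~\cite{OW}, and proved for the binary shift over any nonamenable group by Dong and Dong~\cite[Theorem~4.1]{DD}. We derive the variant that we need from Lemma~\ref{l:code}.

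\begin{lem}\label{l:expand}
There is $k$ such that, given a finite alphabet $C$, one can compute a local map $D_C:A^\Gamma\to C^\Gamma$ under which every configuration has a preimage that vanishes on no ball of radius $k$.
\end{lem}
\begin{proof}
It suffices to treat $C=A^2$: we can then apply the map repeatedly to the last coordinate, and project some $A^n$ onto $C$.

By F\o lner's criterion, there is $\epsilon>0$ such that $|UB_1|\ge(1+\epsilon)|U|$ for every finite $U\subset\Gamma$. Given $\ell$, let $n$ be least with $(1+\epsilon)^n\ge|B_\ell|^2$, and let $V$ be an $\ell$-net. For finite $U\subset V$, each element of $UB_n$ is within distance $\ell$ of $V\cap UB_{n+\ell}$, so this last set has at least $|B_\ell||U|$ elements. By Hall's harem theorem~\cite[Appendix~H]{CC}, we can give each $v\in V$ a list of $|B_\ell|$ points of $V\cap B(v,n+\ell)$, all lists being disjoint.

Put $\Lambda=A^2\times B_{2(n+\ell)}\times B_{2(n+\ell)}$. Since $n=O(\log|B_\ell|)$, we have $|\Lambda|\le|B_\ell|^c$ for a constant $c$ independent of $\ell$. Apply Lemma~\ref{l:code} with $u$ the single letter $1$, and enumerate $B_\ell=\{g_1,g_2,\dots\}$. Given $y\in(A^2)^\Gamma$, take $V$ as the set of nodes, with the following labels $\lambda$. Each node points to the first member of its own list. The $j$th member of the list of $v$ stores $y_{vg_j}$ and points to the next member, if any.

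The letter $y_g$ is recovered locally: find the least $j$ such that $gg_j^{-1}$ is a node, and read the $j$th member of its list. Let $D_{A^2}$ be $\Psi$ followed by this procedure, with a default output when it fails. Then $\Phi(0^\Gamma,\lambda)$ is a preimage of $y$, and it contains a $1$ in every ball of radius $k=2\ell$.
\end{proof}

The spare room will hold a certificate that a given configuration does not picture a periodic tiling. Grid minors are used as in~\cite{KL,theyssier}; the point here is that one locally checkable certificate is enough.

\begin{lem}\label{l:test}
Suppose that $\Gamma$ is not virtually free. Given a tile set $\Theta$, one can compute alphabets $C,C'$ and a local constraint on $C^\Gamma\times C'^\Gamma$ such that the following are equivalent:
\begin{enumerate}
\item $\Theta$ has no doubly periodic tiling;
\item for every $y\in C^\Gamma$, there is $z\in C'^\Gamma$ such that $(y,z)$ satisfies the constraint everywhere.
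\end{enumerate}
\end{lem}
\begin{proof}
A configuration $y$ gives each $g\in\Gamma$ at most one outgoing \emph{horizontal} arc and at most one outgoing \emph{vertical} arc. Each arc goes to a neighbor in the Cayley graph and carries a color of $\Theta$. The configuration also says whether $g$ is a \emph{site}, and whether it is a \emph{root}. We call $g$ \emph{regular} if:
\begin{itemize}
\item for each kind of arc, it has as many incoming arcs as outgoing ones;
\item if it is a site, it has all four arcs, and their colors form a tile of $\Theta$;
\item if it is not a site, it is not a root, and its outgoing arcs have the colors of the incoming arcs of the same kind.
\end{itemize}
A configuration $z$ puts three bits $p,q,f$ on each arc. A regular site is an \emph{alarm} if its two incoming arcs have different bits $q$. The constraint is void at irregular elements. At a regular element $g$, it is the following.
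\begin{itemize}
\item[(T1)] If $g$ is not a site, $p$ and $q$ pass unchanged from each incoming arc to the outgoing arc of the same kind. If $g$ is a site, its two outgoing arcs have the same bit $p$, and the bit $q$ of each of them is the bit $p$ of the incoming arc of the other kind.
\item[(T2)] Unless $g$ is an alarm, the sum of $f$ over the arcs incident to $g$ is odd if and only if $g$ is a root.
\end{itemize}
The connected components of the graph of arcs can be treated separately. Consider a finite component whose elements are all regular. Going to the next site along horizontal or vertical arcs defines two permutations $\alpha,\beta$ of its sites. A solution of (T1) gives each site $v$ an outgoing bit $p(v)$, and these bits can be chosen freely. The incoming bits $q$ at $v$ are then $p(\beta^{-1}\alpha^{-1}v)$ and $p(\alpha^{-1}\beta^{-1}v)$. So an alarm can be produced if and only if $\alpha$ and $\beta$ do not commute. If they commute and $v$ is a site, the tiles of the sites $\alpha^a\beta^bv$ form a doubly periodic tiling.

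Suppose that $\Theta$ has no doubly periodic tiling. In a finite component that is entirely regular and has a root, we produce an alarm. In the other components, we satisfy (T1) with $p=q=0$. Now each component containing a root is infinite, or contains an element that is exempt from (T2). Any finite number of conditions (T2) can be met by taking for $f$ the sum modulo $2$ of paths, which lead from the roots concerned to an exempt element, or to an element not concerned. By compactness, all of them can be met.

Suppose that $\Theta$ has a tiling of horizontal and vertical period $m\ge2$. In the plane, draw the boundaries of $m$ disjoint thin horizontal rectangles and of $m$ disjoint thin vertical rectangles, each horizontal one crossing each vertical one. Replace every crossing by a short edge shared by the two curves. This gives a planar graph of maximal degree $3$, and a subdivision of it lies in the Cayley graph by Proposition~\ref{p:minor}. Orient the horizontal curves so that their lower sides run eastwards, and the vertical ones so that their left sides run northwards. Put a site wherever a lower side meets a left side, color the arcs according to the tiling, and make exactly one site a root. We obtain a finite, entirely regular component in which $\alpha$ and $\beta$ commute. No solution of (T1) has an alarm there. Summing (T2) over the component counts each arc twice, yet gives an odd total. So no $z$ exists.
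\end{proof}

\begin{thm}\label{t:surj}
Let $\Gamma$ be a finitely generated group that is neither amenable nor virtually free, and $A$ an alphabet with at least two letters. Then surjectivity of cellular automata on $A^\Gamma$ is $\Pi_1$-hard.
\end{thm}
\begin{proof}
Given $\Theta$, take $C,C'$ as in Lemma~\ref{l:test} and $k$ as in Lemma~\ref{l:expand}. For $x\in A^\Gamma$, write $D_{A\times C'}(x)=(x',z)$. Put $F(x)_g=x'_g$ if $(D_C(x'),z)$ satisfies the constraint throughout $B(g,k)$, and $F(x)_g=0$ otherwise. This cellular automaton is computable from $\Theta$.

If $\Theta$ has no doubly periodic tiling, then each $x'$ admits a suitable $z$, and any preimage of $(x',z)$ under $D_{A\times C'}$ is mapped by $F$ to $x'$. So $F$ is surjective.

Otherwise, let $y$ admit no suitable $z$, and let $x''$ be a preimage of $y$ under $D_C$ that vanishes on no ball of radius $k$. Suppose that $F(x)=x''$. A violation of the constraint at $g$ would make $F(x)$ vanish on $B(g,k)$. So there is no violation, $x'=x''$, and $(y,z)$ satisfies the constraint, which is absurd. So $F$ is not surjective. We conclude by Theorem~\ref{t:periodic}.
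\end{proof}

Together with Theorem~\ref{t:rice} and the decidability of surjectivity on virtually free groups~\cite{MS}, this gives the following classification.

\begin{cor}
Fix an alphabet with at least two letters. Over an infinite, finitely generated, virtually free group, the only nontrivial decidable properties of limit sets are surjectivity and its negation. Over any other finitely generated nonamenable group, every nontrivial property of limit sets is $\Sigma_1$-hard or $\Pi_1$-hard.
\end{cor}

\section{Perspectives}
\label{sec:conc}

One question is left in the classification of decidable properties: is surjectivity undecidable on every finitely generated amenable group that is not virtually cyclic? The method of Section~\ref{sec:surj} cannot answer it, because entropy rules out Lemma~\ref{l:expand} on amenable groups. The question is close in spirit to the conjecture of Ballier and Stein~\cite{BS}, according to which the domino problem is decidable only on virtually free groups.

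One may also ask which pairs of limit sets can play the roles of $\Omega_{G_i}$ and $Y$ in Theorem~\ref{t:pair}. Not all of them can. Over $\Z$, let $Y$ be sofic and not contained in a subshift $Z$. The condition $F(Y)=Y$ is decidable. It holds when $\Omega_F=Y$, and it fails when $\Omega_F=Z$, since it implies $Y\subset\Omega_F$. So two distinct sofic limit sets can always be told apart by an algorithm, and the subshift $Y$ that we construct is never sofic. Understanding these pairs would be a step towards a Rice--Shapiro theorem, describing the semi-decidable properties of limit sets.

Finally, our constructions say nothing new about the ultimate set, for which the question raised in~\cite{GR} is not addressed here.

\end{document}
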